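# Separating Vacuum Field Fluctuations from Source Radiation in a Single Shot and at Any Coupling Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electro-optic sampling distinguishes the correlations that two laser pulses acquire from vacuum fluctuations from those they acquire by exchanging source radiation. So far, this separation applies to ensemble averages at lowest order in the nonlinear coupling. Here, we show that for narrow-band paraxial pulses it can be achieved at every coupling strength and for the field operators themselves. If both fields are read out in the same shot, the product of the errors is at least $\hbar/2$ times the response function connecting the two sampled regions. In an absorbing medium this limit holds for general probes, and electro-optic sampling with coherent pulses attains it. We also find all mode-dependent operator orderings that make source radiation causal in free space. The symmetric ordering is not the only one.

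## I. INTRODUCTION

The field acting on an emitter has two parts: the vacuum field, which would also be present without emitters, and the source radiation that the emitters produce. How much of a given effect is attributed to either part depends on the order in which commuting field and emitter operators are written [1]. Dalibard, Dupont-Roc, and Cohen-Tannoudji argued for the symmetric order [2]. In Fermi's two-atom setup [3], this choice assigns the correlations carried by the field's anticommutator to the vacuum, and those carried by its commutator to source radiation [4,5].

Lindel, Herter, Faist, and Buhmann [5] turned this distinction into an experimental proposal. They showed that, to second order in the nonlinear susceptibility $\chi^{(2)}$, two-beam electro-optic sampling (EOS) measures one contribution or the other, depending on the wave plates used. They also found that, within two one-parameter families of orderings, only the symmetric one gives real and causal contributions. The experiment has since been performed [6].

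These results concern averages over many weak measurements. Guedes *et al.* [7] calculated the fourth-order back-action in EOS. It overtakes the vacuum signal roughly where that signal reaches the shot noise, and their expansion then fails. Other treatments of strong coupling reduce the field to one or a few effective modes [8]. Outside EOS, correlation functions can be reconstructed at finite coupling with gapless detectors [9] and, for observables with finite spectra, with randomized control [10]. To our knowledge, it has remained open whether the two fields can be separated in an individual run, and how well.

Here, we answer both questions and complete the analysis of orderings.

*(a) Causal orderings.* In Sec. II A we classify all causal mode-dependent orderings in free space. They form a four-parameter family. The split of Ref. [5] is unique for parallel dipoles, but not for crossed dipoles or in an absorbing medium.

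*(b) Uncertainty relation.* In Sec. II B we bound the errors of a simultaneous readout of the two fields, to all orders and for general probes.

*(c) Exact separation.* In Sec. III we solve two-beam EOS without expanding in $\chi^{(2)}$. We give readouts for each field operator and determine all error matrices attainable in a joint readout. The bound (b) is attained at every coupling strength.

We build on known methods. Compensating a probe's own field goes back to Bohr and Rosenfeld [11], and its optical form is variational readout [12]. Our uncertainty relation uses the error-operator argument of Ref. [13] and is related to the imprecision–back-action inequality for linear detectors [14]. The optimization over readouts follows the approach of Holevo-type bounds [15].

## II. VACUUM AND SOURCE FIELDS OF ATOMS AND GENERAL PROBES

We consider probes coupled to one component of the electric field for a finite time,

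$$
\hat H_I(t)=-\int d^3r\,\hat J(\mathbf r,t)\hat E(\mathbf r,t). \tag{1}
$$

The polarization $\hat J$ acts on the probes only. For real space-time weights $f,h$ we write $(f,h)=\int d^3r\,dt\,fh$, $\|f\|^2=(f,f)$, and $\hat E(f)=\int d^3r\,dt\,f\hat E$. The response function is $\mathcal R=(i/\hbar)\theta(t-t')[\hat E_{\rm vac}(\mathbf r,t),\hat E_{\rm vac}(\mathbf r',t')]$. We regard it as an integral operator and write $\mathcal R(h,f)=(h,\mathcal Rf)$. The symmetrized covariance of $\hat E_{\rm vac}$ is $\mathcal C$.

Heisenberg's equations give, to all orders,

$$
\hat E(h)=\hat E_{\rm vac}(h)+\hat E_{\rm s}(h),\qquad \hat E_{\rm s}(h)=\hat J(\mathcal R^Th), \tag{2}
$$

$$
[\hat E_{\rm vac}(h),\hat E_{\rm vac}(f)]=-i\hbar\,[\mathcal R(h,f)-\mathcal R(f,h)]. \tag{3}
$$

We keep the name $\hat E_{\rm vac}$ for the free field in any state. By an *absorbing medium* we mean a homogeneous dielectric with $\mathrm{Im}\,\epsilon(\Omega)>0$ for all $\Omega>0$, quantized as in macroscopic QED [16].

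### A. Operator Ordering and Causality

We first take two atoms in free space and retain all field components. Atom $i=A,B$ has polarization $\eta_i(t)\mathbf f_i(\mathbf r)\hat d_i$. Here $\eta_i$ is a switching function, and $\mathbf f_i$ is a smooth, compactly supported smearing function along the dipole axis.

Choose any orthonormal basis of photon modes. Write mode $n$ in normal order with weight $\lambda_n$ and in antinormal order with weight $1-\lambda_n$. This prescription is encoded in the one-photon operator $T=\sum_n(2\lambda_n-1)|n\rangle\langle n|$. We allow every bounded self-adjoint $T$. With $\hat E(\mathbf f)=\hat a(\psi_{\mathbf f})+\hat a^\dagger(\psi_{\mathbf f})$, the ordered product with an atomic operator $\hat Q$ is

$$
\mathcal O\{\hat E,\hat Q\}=\tfrac12\{\hat E,\hat Q\}+\tfrac i2[\hat F,\hat Q],\qquad
\hat F(\mathbf f)=i\hat a(T\psi_{\mathbf f})-i\hat a^\dagger(T\psi_{\mathbf f}). \tag{4}
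$$

Symmetric and normal ordering are $T=0$ and $T=1$. Every $T$ gives Hermitian vacuum and source contributions.

Let $G^{(AB)}$ be the covariance of observables $\hat O_A,\hat O_B$ of initially uncorrelated atoms. At second order, its source contribution exceeds the symmetric one by (Appendix A 1)

$$
\delta G=\int^t\! dt'\!\int^{t'}\! dt''\,\ell_A(t')\ell_B(t'')\,\mathcal C_T(\mathbf f_A,\mathbf f_B;t'-t'')+A\leftrightarrow B. \tag{5}
$$

Here $\ell_i(t')=(i/\hbar)\eta_i(t')\langle[\hat d_i(t'),\hat O_i(t)]\rangle$ contains free atomic operators, and $\mathcal C_T(\mathbf f,\mathbf h;\tau)=\mathrm{Re}\langle\psi_{\mathbf f}|Te^{-i\omega\tau}|\psi_{\mathbf h}\rangle$ with $\omega=ck$. The vacuum contribution changes by $-\delta G$.

Following Ref. [5], we call an ordering *causal* if this source contribution vanishes for all space-like separated atoms. In Appendix A 2 we prove the following classification.

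*An ordering is causal for all dipole orientations if and only if*

$$
T=(\beta+\mathbf m\cdot\mathbf k/k)\,\Lambda,\qquad \beta\in\mathbb R,\ \mathbf m\in\mathbb R^3, \tag{6}
$$

*where $\Lambda$ is the photon helicity. If an ordering is causal for dipoles along one fixed axis, then $\delta G=0$ for such dipoles at all separations.*

The second statement extends the uniqueness of the split found in Ref. [5] to all mode-dependent orderings. The first shows its limit. For $T=\Lambda$, one circular polarization is normally ordered and the other antinormally. Then $\hat F$ is, up to sign, the local field $c\hat B$. In general,

$$
\mathcal C_T=\frac{\hbar c}{2\epsilon_0}\int d^3r\;\mathbf f\cdot\Big[\beta\cos\omega\tau-c\,\mathbf m\!\cdot\!\nabla\,\frac{\sin\omega\tau}{\omega}\Big]\nabla\times\mathbf h, \tag{7}
$$

with $\omega=c\sqrt{-\nabla^2}$. This kernel is supported on the light cone, and it changes the split for crossed dipoles.

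In a medium with a damped-oscillator permittivity, an infinite-dimensional family of causal orderings changes the split even for parallel dipoles (Appendix A 3). Causality alone therefore does not define the two contributions in an electro-optic crystal. The two *operators* in Eq. (2), however, involve no ordering. We now ask how well they can be measured.

### B. Uncertainty Relation

After the interaction, we measure commuting observables $\hat M_{\rm vac}$ and $\hat M_{\rm s}$ of the probes, which may include auxiliary systems. They estimate the vacuum field with weight $f$ and the source field with weight $h$. The error operators are

$$
\hat n_{\rm vac}=\hat M_{\rm vac}-\hat E_{\rm vac}(f),\qquad \hat n_{\rm s}=\hat M_{\rm s}-\hat E_{\rm s}(h), \tag{8}
$$

with root-mean-square values $\Delta_{\rm vac}$ and $\Delta_{\rm s}$. All observables are assumed to have finite second moments.

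We call a readout *calibrated* if its mean error is unchanged, to first order, by a coherent displacement of the free field:

$$
\langle[\hat E_{\rm vac}(\xi),\hat n]\rangle=0\quad\text{for all weights }\xi. \tag{9}
$$

Any readout that stays unbiased when a classical signal is added has this property.

*Suppose that the medium is absorbing, that $f$ and $\mathcal R^Th$ are square integrable, and that $\langle\hat J(u)^2\rangle\le\mathrm{const}\,\|u\|^2$. Then calibrated readouts obey*

$$
\Delta_{\rm vac}\,\Delta_{\rm s}\ge\frac\hbar2\,|\mathcal R(h,f)|. \tag{10}
$$

*The same bound holds without absorption if $\mathcal Rh$ vanishes on the supports of $f$ and $\hat J$.*

The proof in Appendix B assumes neither weak coupling nor linear probes. The condition on $\hat J$ holds for two-level atoms, whose dipole operators are bounded. It also holds for the EOS probes below, including squeezed or entangled inputs with finite mean photon number.

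The right-hand side of Eq. (10) is not the commutator of the two measured fields. In the EOS model below, these fields commute. The bound arises because sensitivity to the field in region $f$ requires a fluctuating polarization there, which radiates into region $h$. It vanishes if $h$ lies outside the causal future of $f$.

## III. ELECTRO-OPTIC SAMPLING

### A. Setup and Model

Two coherent near-infrared pulses $\mathcal E^{(i)}$, each with $N$ photons, cross a crystal of length $L$. They couple the THz field $\hat E$ to orthogonally polarized signal fields $\hat E^{(i)}$, initially in vacuum, through [5]

$$
\hat H_I=2\chi^{(2)}\sum_{i=1,2}\int_{V_C}d^3r\;\mathcal E^{(i)}\hat E\hat E^{(i)}. \tag{11}
$$

As in Ref. [5], the pulses are undepleted and paraxial, have a common group index $n_g$, and have a bandwidth much smaller than their carrier frequency $\omega_c$. We drop terms oscillating at optical frequencies and evaluate the near-infrared field per photon at $\omega_c$. In this section, "exact" refers to this model. Corrections are discussed in Appendix C 3. The THz field retains its full dispersion, absorption, and nonparaxial propagation.

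The near-infrared envelopes depend only on $s=(\mathbf r_\parallel,t-n_gz/c)$. Pulse $i$ has a real, smooth, rapidly decaying envelope $e_i(s)$ with $\int d^3s\,e_i^2=1$. Its signal field has quadratures with $[\hat x_i(s),\hat p_{i'}(s')]=i\delta_{ii'}\delta(s-s')$.

A *profile* is a pair $\alpha=(\alpha_1,\alpha_2)$ of real square-integrable functions of $s$. We write $\hat x(\alpha)=\sum_i\int d^3s\,\alpha_i\hat x_i$, and likewise for $\hat p$ and for scalar products. We identify $e_1$ with $(e_1,0)$ and $e_2$ with $(0,e_2)$.

Each profile defines a space-time weight $K\alpha=(e_1\alpha_1+e_2\alpha_2)/L$ inside the crystal, with $K\alpha=0$ outside. In particular, $L_i=Ke_i$ are the normalized pulse intensities. The transpose is $K^Tu=(e_1\bar u,e_2\bar u)$, where $\bar u(s)$ is the average of $u$ over the crystal length at fixed $s$.

Equation (11) then has the form (1), with (Appendix C 1)

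$$
\hat J(u)=\hbar g\,\hat x(K^Tu),\qquad g=\frac{\sqrt{2N}\,\chi^{(2)}\omega_cL}{\epsilon_0cn_c}, \tag{12}
$$

where $n_c$ is the refractive index at $\omega_c$. A wave plate with retardance $\theta_i$ gives the normalized balanced signal

$$
\hat\Sigma_i=[\sin\varphi_i\;\hat p_{\rm out}(e_i)-\cos\varphi_i\;\hat x_{\rm out}(e_i)]/g, \tag{13}
$$

with $e^{i\varphi_i}=\sqrt{-\cos\theta_i}+i\sqrt2\cos(\theta_i/2)$. The EOS signal $G_{\theta_1\theta_2}$ of Ref. [5] is the covariance of $\hat\Sigma_1$ and $\hat\Sigma_2$.

### B. Vacuum-Field and Source-Radiation Contributions to All Orders

The interaction contains only the mutually commuting quadratures $\hat x_i(s)$, which are therefore conserved. Integrating the equation of motion of $\hat p$ gives $\hat p_{\rm out}(\alpha)=\hat p(\alpha)+g\hat E(K\alpha)$. Together with Eq. (2), this solves the dynamics:

$$
\begin{aligned}
\hat x_{\rm out}(\alpha)&=\hat x(\alpha),\\
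\hat E_{\rm s}(h)&=g\,\hat x(b_h),\qquad b_h\equiv\hbar K^T\mathcal R^Th,\\
\hat p_{\rm out}(\alpha)&=\hat p(\alpha)+g\hat E_{\rm vac}(K\alpha)+g^2\hat x(b_{K\alpha}).
\end{aligned} \tag{14}
$$

The profile $b_h$ depends only on the pulse shapes and the classical Green tensor. It satisfies $(b_h,\alpha)=\hbar\mathcal R(h,K\alpha)$.

In the signal vacuum, $\langle\hat x(\alpha)\hat x(\alpha')\rangle=\langle\hat p(\alpha)\hat p(\alpha')\rangle=(\alpha,\alpha')/2$, and the symmetrized $\hat x$–$\hat p$ correlations vanish. For any THz state, Eqs. (13) and (14) thus give

$$
\begin{aligned}
G_{\theta_1\theta_2}={}&\sin\varphi_1\sin\varphi_2\Big[\mathcal C(L_1,L_2)+\frac{g^2}{2}(b_{L_1},b_{L_2})\Big]\\
&-\frac\hbar2\big[\sin\varphi_1\cos\varphi_2\,\mathcal R(L_1,L_2)+\cos\varphi_1\sin\varphi_2\,\mathcal R(L_2,L_1)\big].
\end{aligned} \tag{15}
$$

Omitting the term proportional to $g^2$ recovers the result of Ref. [5]. This term describes radiation from a common fluctuation reaching both pulses. It is the only correction.

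The source signal $G_{\rm s}=G_{\frac\pi2\pi}=-\frac\hbar2\mathcal R(L_1,L_2)$ is therefore exact and independent of the THz state. The vacuum signal is exact whenever neither pulse can send radiation to the other. In that case $b_{L_1}$ has only a first component and $b_{L_2}$ only a second one, so their scalar product vanishes.

For all other separations, $g^2\propto N$ implies that two laser powers suffice:

$$
G_{\rm vac}\equiv\mathcal C(L_1,L_2)=2G_{\frac\pi2\frac\pi2}(N/2)-G_{\frac\pi2\frac\pi2}(N). \tag{16}
$$

With Eq. (16), the fluctuation–dissipation test of Refs. [5,6] applies at every coupling strength.

Higher moments separate as well. With quarter-wave plates, $\hat\Sigma_i$ is $\hat E_{\rm vac}(L_i)$ plus a quadrature of the independent signal vacuum. The joint characteristic function is thus that of the free field times a Gaussian. All measured cumulants of order three and higher equal the symmetrically ordered cumulants of the free field.

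### C. Individually Probing the Two Fields in a Single Shot

As an estimate of $\hat E_{\rm vac}(L_i)$, the quarter-wave signal has mean-square error $1/(2g^2)+g^2\|b_{L_i}\|^2/2\ge\|b_{L_i}\|$. Increasing the laser power cannot remove this floor.

However, the outgoing light still contains the quadrature that generated the source field. Equation (14) gives the operator identities

$$
\begin{aligned}
\hat Z(h)&\equiv g\,\hat x_{\rm out}(b_h)=\hat E_{\rm s}(h),\\
\hat V(\alpha)&\equiv\hat p_{\rm out}(\alpha)/g-g\,\hat x_{\rm out}(b_{K\alpha})=\hat E_{\rm vac}(K\alpha)+\hat p(\alpha)/g.
\end{aligned} \tag{17}
$$

Either observable is the sum of two homodyne signals, one per beam, taken with shaped local oscillators. The first returns the source field without error, even at points outside the beams. The second returns the free field with independent Gaussian noise of variance $\|\alpha\|^2/(2g^2)$. This noise decreases as $1/N$, with no back-action floor.

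### D. Probing Both Fields in the Same Shot

The two readouts are in general incompatible, since $[\hat Z(h),\hat V(\alpha)]=i\hbar\mathcal R(h,K\alpha)$. To find the best joint measurement in an absorbing crystal, consider finitely many targets

$$
\hat O_j=\hat E_{\rm vac}(f_j)+\hat E_{\rm s}(h_j),\qquad f_j=K\alpha_j.
$$

Setting $h_j=0$ or $\alpha_j=0$ selects one field. We take each $\alpha_j$ orthogonal to the null space of $K$, which leaves $f_j$ unchanged. For commuting calibrated readouts $\hat M_j$ with errors $\hat n_j=\hat M_j-\hat O_j$, define

$$
W_{jl}=\tfrac12\langle\{\hat n_j,\hat n_l\}\rangle,\qquad
\Gamma_{jl}=\hbar[\mathcal R(f_j-h_j,f_l)-\mathcal R(f_l-h_l,f_j)]. \tag{18}
$$

*A real symmetric error matrix $W$ is attainable if and only if there are real profiles $w_j$ for which the matrix*

$$
H_{jl}=W_{jl}+\frac i2\Gamma_{jl}-\frac12\Big(w_j-\frac{i\alpha_j}{g},\;w_l+\frac{i\alpha_l}{g}\Big) \tag{19}
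$$

*is positive semidefinite.* The scalar product is extended bilinearly. Necessity holds for all measurements, including non-Gaussian ones. Attainment needs only vacuum auxiliary modes, passive optics, and homodyne detection (Appendix C 2).

If all $h_j=0$, this is a Holevo-type problem of the kind studied in Ref. [15]. The source targets go beyond that setting, because they are fluctuating operators of the probe itself.

For one vacuum target $f=K\alpha\ne0$ and one source target $h$, the attainable errors are exactly

$$
\Delta_{\rm vac}^2\ge\frac{\|\alpha\|^2}{2g^2},\qquad \Delta_{\rm vac}\Delta_{\rm s}\ge\frac\hbar2|\mathcal R(h,f)|. \tag{20}
$$

Necessity follows from the diagonal of Eq. (19) and from Eq. (10). To attain the boundary, set $\sigma^2=2\Delta_{\rm vac}^2-\|\alpha\|^2/g^2$ and $r=\hbar\mathcal R(h,f)$. With one auxiliary vacuum mode $\hat x_0,\hat p_0$, measure

$$
\hat M_{\rm vac}=\hat V(\alpha)+\sigma\hat p_0,\qquad
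\hat M_{\rm s}=\hat Z(h)-\frac{r}{2\Delta_{\rm vac}^2}\Big[\frac{\hat x_{\rm out}(\alpha)}{g}+\sigma\hat x_0\Big]. \tag{21}
$$

Their commutator is $-ir+ir=0$, and their errors are $\Delta_{\rm vac}$ and $|r|/(2\Delta_{\rm vac})$. Adding noise gives the rest of the region. Coherent pulses thus saturate Eq. (10) for every $g\ne0$.

For $f=L_2$ and $h=L_1$, the bound reads

$$
\Delta_{\rm vac}\Delta_{\rm s}\ge|G_{\rm s}|. \tag{22}
$$

This gives the signal measured in Ref. [6] a second meaning. Its magnitude is the smallest error product with which one shot can determine both the vacuum field at pulse 2 and the source field at pulse 1.

## IV. CONCLUSION AND OUTLOOK

We have extended the separation of vacuum fluctuations and source radiation in EOS from lowest-order correlations to field operators at any coupling strength. Either field can be read out with arbitrary accuracy. A simultaneous readout is limited by the response function, and EOS attains this limit. None of these statements depends on an operator ordering, which causality fixes only in part.

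The EOS results assume narrow-band paraxial pulses and neglect optical loss and higher nonlinearities. Equation (10) does not rely on these approximations. Resolving the vacuum in one shot requires $g^2\mathcal C(L_i,L_i)\gtrsim1$. For the parameters of Ref. [7], this means $N\gtrsim10^{11}$, compared with about $10^8$ in the experiments discussed there. Whether a particular device can reach this regime remains to be studied.

## APPENDIX A: CAUSAL OPERATOR ORDERINGS

### 1. Dependence of the Correlations on the Ordering

The equation of motion of $\hat O_A\hat O_B$ contains

$$
-\tfrac i\hbar\,\eta_A\,\mathcal O\{\hat E(\mathbf f_A),[\hat d_A,\hat O_A]\hat O_B\}+A\leftrightarrow B. \tag{A1}
$$

Relative to symmetric ordering, the source part of this expression gains the commutator in Eq. (4), with $\hat F$ replaced by its source part. The free fields obey $[\hat F(\mathbf f,t),\hat E(\mathbf h,t')]=2i\,\mathcal C_T(\mathbf f,\mathbf h;t-t')$. Hence atom $B$ generates

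$$
\hat F_{{\rm s},B}(\mathbf f,t)=-\frac2\hbar\int^tdt'\,\mathcal C_T(\mathbf f,\mathbf f_B;t-t')\,\eta_B(t')\hat d_B(t'). \tag{A2}
$$

Inserting Eq. (A2) into Eq. (A1) and integrating with free atomic operators gives Eq. (5). At this order, terms in which an atom acts on itself cancel against those in $\langle\hat O_A\rangle\langle\hat O_B\rangle$.

The symmetric source contribution vanishes at space-like separation. If we choose narrow switching functions with $B$ preceding $A$, only the first term of Eq. (5) remains. Causality is therefore equivalent to

$$
\mathcal C_T(\mathbf f,\mathbf h;\tau)=0\quad\text{for }0\le c\tau<\mathrm{dist}(\mathrm{supp}\,\mathbf f,\mathrm{supp}\,\mathbf h). \tag{A3}
$$

### 2. Free Space

We set $c=\hbar/(2\epsilon_0)=1$ and use spatial scalar products. Then $\psi_{\mathbf f}=\sqrt k\,\tilde{\mathbf f}_\perp(\mathbf k)$, where $\tilde{\mathbf f}_\perp$ is the transverse part of the Fourier transform, and $\Lambda=i(\mathbf k/k)\times$.

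*Sufficiency.* Inserting Eq. (6) into $\mathcal C_T$ and using $\tilde{\mathbf f}(-\mathbf k)=\tilde{\mathbf f}(\mathbf k)^*$ gives Eq. (7). The wave propagators $\cos\omega\tau$ and $\omega^{-1}\sin\omega\tau$ are supported on the light cone, so Eq. (A3) holds.

*Reduction to differential operators.* For real functions, write

$$
\langle\psi_{\mathbf f}|T|\psi_{\mathbf h}\rangle=(\mathbf f,T_1\mathbf h)+i(\mathbf f,T_2\mathbf h). \tag{A4}
$$

The form $T_1$ is real and symmetric, and $T_2$ is real and antisymmetric. Both are bounded by $\mathrm{const}\,\|\psi_{\mathbf f}\|\|\psi_{\mathbf h}\|$, as are their sesquilinear extensions. In particular, they vanish if either argument is a gradient. If causality is assumed only for $x$-oriented dipoles, the following steps apply to the $xx$ entries.

At $\tau=0$, $\mathcal C_T=(\mathbf f,T_1\mathbf h)$ and $\partial_\tau\mathcal C_T=(\mathbf f,T_2\omega\mathbf h)$. By Eq. (A3), the kernels of $T_1$, $Y=T_2\omega$, and $Y'=\omega T_2=-Y^T$ are supported on $\mathbf r=\mathbf r'$. Such kernels are locally finite sums $\sum_\gamma c_\gamma(\mathbf r)\partial^\gamma$ with distributional coefficients [17].

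Multiplying both test functions by $e^{i\mathbf k\cdot\mathbf r}$ turns each form into a polynomial in $\mathbf k$. It grows at most as $k$ for $T_1$, and as $k^2$ for $Y$ and $Y'$. Thus $T_1$ has order at most one, and $Y,Y'$ have order at most two.

On any unit ball, the coefficients can be recovered recursively by applying the operator to cut-off monomials centered on that ball. The bounds on the forms are translation invariant. The coefficients are therefore tempered distributions and remain bounded on the translates of any test function.

*Determining $T_2$.* Let $c_\gamma$ and $c'_\gamma$ be the coefficients of $Y$ and $Y'$. The identity $\omega Y=Y'\omega$ reads in Fourier space

$$
\sum_{|\gamma|\le2}(i\mathbf k)^\gamma\big[\,|\mathbf k+\mathbf q|\,\tilde c_\gamma(\mathbf q)-k\,\tilde c'_\gamma(\mathbf q)\big]=0, \tag{A5}
$$

for $\mathbf k\ne0$ and $\mathbf k+\mathbf q\ne0$. This is a distribution in $\mathbf q$ that depends smoothly on $\mathbf k$.

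Fix $\mathbf q_0\ne0$. The twenty functions $\mathbf k^\gamma|\mathbf k+\mathbf q_0|$ and $\mathbf k^\gamma k$ are linearly independent. Otherwise, nonzero polynomials would satisfy $P_1^2\,(\mathbf k+\mathbf q_0)^2=P_2^2\,\mathbf k^2$. This is impossible, since the irreducible factor $\mathbf k^2$ occurs to an even power on the left and an odd power on the right.

We can thus choose twenty values of $\mathbf k$ for which the linear system (A5) is invertible at $\mathbf q_0$. Its inverse is smooth nearby, so all $\tilde c_\gamma$ vanish near $\mathbf q_0$. They are therefore supported at the origin. The $c_\gamma$ are polynomials and, being bounded under translations, constants.

The symbol $Y(\mathbf k)$ is now a polynomial bounded by $\mathrm{const}\,k^2$. It is thus homogeneous of degree two, real, and even. Antisymmetry of $T_2$ then makes $Y(\mathbf k)$ an antisymmetric matrix. In particular, $(T_2)_{xx}=0$.

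For arbitrary orientations, write $Y(\mathbf k)=\mathbf v(\mathbf k)\times$. The condition $Y(\mathbf k)\mathbf k=0$ forces the quadratic polynomial $\mathbf v$ to be $(\mathbf m\cdot\mathbf k)\mathbf k$. Hence $iT_2=(\mathbf m\cdot\mathbf k)\Lambda$.

*Determining $T_1$.* The entry $(T_1)_{xx}$ is a real symmetric scalar operator of order at most one, and so is a multiplication operator. Its form is unchanged if both test functions are multiplied by $e^{i\kappa x}$. The corresponding squared one-photon norms are of the form

$$
\int d^3k\,\frac{k_y^2+k_z^2}{k}\,|\tilde f(\mathbf k-\kappa\mathbf e_x)|^2,
$$

which tends to zero as $\kappa\to\infty$. Thus $(T_1)_{xx}=0$.

Equation (A4) now vanishes on the closed span of the $x$-oriented wave functions. This span is invariant under $e^{-i\omega\tau}$, so $\mathcal C_T=0$ for all $\tau$. This proves the statement for parallel dipoles.

For arbitrary orientations, write $(T_1)_{ij}=\sum_l a_{ilj}\partial_l+a_{ij}$. Since $T_1$ annihilates gradients, $a_{ij}=0$ and $a_{ilj}=-a_{ijl}$. The preceding argument applies along every axis, so also $a_{ilj}=-a_{jli}$. Hence $T_1=\beta(\mathbf r)\nabla\times$. Finally, $\nabla\cdot T_1\mathbf h=\nabla\beta\cdot\nabla\times\mathbf h$ vanishes for all $\mathbf h$, so $\beta$ is constant and $T_1=\beta k\Lambda$. The $\psi_{\mathbf f}$ span a dense subspace, and Eq. (6) follows.

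### 3. Absorbing Media

In a homogeneous medium, the $xx$ response function acts as the Fourier multiplier [16]

$$
\mathcal R(\mathbf k,\Omega)=\Big(1-\frac{k_x^2}{k^2}\Big)\frac{\mu_0\Omega^2}{k^2-\epsilon\Omega^2/c^2}-\frac{k_x^2}{k^2}\frac1{\epsilon_0\epsilon}. \tag{A6}
$$

With absorption, its imaginary part is nonzero for $\Omega\ne0$. In vacuum, $\mathcal C(\mathbf k,\Omega)=\hbar|\mathrm{Im}\,\mathcal R(\mathbf k,\Omega)|$.

For a damped oscillator, $\epsilon$ is bounded and, in dimensionless units, $|\mathrm{Im}\,\epsilon|\ge\mathrm{const}\,|\Omega|(1+|\Omega|)^{-4}$. Equation (A6) then gives

$$
\mathcal C(\mathbf k,\Omega)\ge\mathrm{const}\,|\Omega|^5(1+k+|\Omega|)^{-8}. \tag{A7}
$$

The polariton modes carry independent labels $\mathbf k$ and $\Omega>0$. An ordering $T(\mathbf k,\Omega)$ gives a kernel $\mathcal C_T$ with spectrum $T\mathcal C$.

Let $\zeta$ be any real, even, smooth function with compact support at time-like separations. Choose $T=\varepsilon\,\Omega^6\tilde\zeta/\mathcal C$. By Eq. (A7) and the rapid decay of $\tilde\zeta$, $|T|\le1$ for small $\varepsilon$. The resulting kernel $-\varepsilon\,\partial_\tau^6\zeta$ is causal and is nonzero whenever $\zeta$ is.

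## APPENDIX B: DERIVATION OF THE UNCERTAINTY RELATION

Let $\Psi$ purify the initial state. For unbounded observables, $\langle[\hat A,\hat B]\rangle$ means $2i\,\mathrm{Im}\langle\hat A\Psi|\hat B\Psi\rangle$.

Let $\hat U$ be the full interaction-picture evolution. Since the commutator (3) is a number, Heisenberg's equation integrates to

$$
\hat U^\dagger\hat E_{\rm vac}(\xi)\hat U=\hat E_{\rm vac}(\xi)+\hat J(u_\xi),\qquad u_\xi=(\mathcal R^T-\mathcal R)\xi, \tag{B1}
$$

with $\hat J$ the full Heisenberg operator. Every readout is $\hat M=\hat U^\dagger\hat M_0\hat U$ for a probe observable $\hat M_0$. It therefore commutes with the left-hand side of Eq. (B1). Using calibration and Eq. (3), we obtain

$$
\langle[\hat J(u_\xi),\hat M_{\rm vac}]\rangle=-\langle[\hat E_{\rm vac}(\xi),\hat M_{\rm vac}]\rangle=-[\hat E_{\rm vac}(\xi),\hat E_{\rm vac}(f)]=i\hbar\,(u_\xi,f). \tag{B2}
$$

In an absorbing medium, $\mathcal R^T-\mathcal R$ has the multiplier $-2i\,\mathrm{Im}\,\mathcal R$. By Eq. (A6), this is smooth and nonzero for $\mathbf k\ne0$, $\Omega\ne0$. The $u_\xi$ are thus dense among square-integrable weights. The assumed bound on $\hat J$ extends Eq. (B2) to

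$$
\langle[\hat J(u),\hat M_{\rm vac}]\rangle=i\hbar\,(u,f) \tag{B3}
$$

for all such $u$. Setting $u=\mathcal R^Th$ gives

$$
\langle[\hat E_{\rm s}(h),\hat M_{\rm vac}]\rangle=i\hbar\,\mathcal R(h,f). \tag{B4}
$$

If instead $\mathcal Rh$ vanishes on the supports of $f$ and $\hat J$, Eq. (B4) follows directly from Eq. (B2) with $\xi=h$.

Calibration of $\hat M_{\rm s}$ and commutativity of the readouts now give

$$
\langle[\hat n_{\rm vac},\hat n_{\rm s}]\rangle=\langle[\hat M_{\rm vac},\hat n_{\rm s}]\rangle=\langle[\hat E_{\rm s}(h),\hat M_{\rm vac}]\rangle=i\hbar\,\mathcal R(h,f).
$$

The Cauchy–Schwarz inequality yields Eq. (10).

## APPENDIX C: DETAILS ON ELECTRO-OPTIC SAMPLING

### 1. Hamiltonian and Signal

Let $E_1^2=\hbar\omega_c/(2\epsilon_0cn_c)$, and let $\Phi_i$ be the carrier phase of pulse $i$. In the narrow-band paraxial limit,

$$
\mathcal E^{(i)}=E_1\sqrt N\,e_i(s)e^{i\Phi_i}+\text{c.c.},\qquad
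\hat E^{(i)}=-E_1\hat a_i(s)e^{i\Phi_i}+\text{h.c.}, \tag{C1}
$$

where $\hat a_i=(\hat x_i+i\hat p_i)/\sqrt2$ and the minus sign is a phase convention. Dropping terms with $e^{\pm2i\Phi_i}$ gives $\mathcal E^{(i)}\hat E^{(i)}=-E_1^2\sqrt{2N}\,e_i\hat x_i$. Equation (11) then yields Eq. (12).

In these variables, the balanced photon-number difference of Ref. [5] is $-\sqrt N\,[e^{i\varphi_i}\hat a_{\rm out}(e_i)+\text{h.c.}]$. Dividing by their gain, $2NL\chi^{(2)}\omega_c/(\epsilon_0cn_c)=\sqrt{2N}g$, gives Eq. (13).

### 2. Attainable Errors

By Eq. (14), the source fields commute with each other and with the free field. Calibration of $\hat M_j$ therefore means $\langle[\hat E_{\rm vac}(\xi),\hat M_j]\rangle=[\hat E_{\rm vac}(\xi),\hat E_{\rm vac}(f_j)]$. Hence Eqs. (B3) and (B4) hold for $\hat M_j$ with $f=f_j$, and

$$
\langle[\hat O_j,\hat M_l]\rangle=[\hat O_j,\hat O_l]+i\hbar\mathcal R(h_j,f_l).
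$$

Expanding the commutator of the errors and using Eq. (3) gives

$$
\langle[\hat n_j,\hat n_l]\rangle=\langle[\hat M_j,\hat M_l]\rangle+i\Gamma_{jl}. \tag{C2}
$$

This identity does not require commuting readouts.

Let $\mathcal P$ be the closure of the range of $K^T$. It is the orthogonal complement of the null space of $K$, so it contains the $\alpha_j$. Since $\hat x$ commutes with $\hat O_j$, Eqs. (12) and (B3) give

$$
\langle[\hat x(v),\hat n_j]\rangle=i\,(v,\alpha_j)/g\qquad(v\in\mathcal P). \tag{C3}
$$

*Necessity.* The state $\Psi$ is the product of the signal vacuum and a state of all other systems. The vectors $[\hat x(w)+\hat p(y)]\Psi=\hat a^\dagger(w+iy)\Psi/\sqrt2$ with $w,y\in\mathcal P$ form a closed complex subspace. Let $\Pi$ project onto it, and write

$$
\Pi\,\hat n_j\Psi=[\hat x(w_j)+\hat p(y_j)]\Psi.
$$

For $v\in\mathcal P$, the vector $\hat x(v)\Psi$ lies in this subspace. The left-hand side of Eq. (C3) thus equals $i(v,y_j)$, and so $y_j=\alpha_j/g$.

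For commuting readouts, Eq. (C2) shows that the vectors $\hat n_j\Psi$ have Gram matrix $W+i\Gamma/2$. Their projections have Gram matrix $\frac12(w_j-iy_j,w_l+iy_l)$. Therefore $H$ is the Gram matrix of the vectors $(1-\Pi)\hat n_j\Psi$ and is positive semidefinite.

*Sufficiency.* Factor $H_{jl}=\sum_mz_{jm}^*z_{lm}$. Introduce auxiliary vacuum modes $\hat c_m$, and set $\hat q_j=\sum_mz_{jm}\hat c_m^\dagger+\text{h.c.}$, so that $\langle\hat q_j\hat q_l\rangle=H_{jl}$. Choose

$$
\hat M_j=\hat V(\alpha_j)+\hat Z(h_j)+\hat x_{\rm out}(w_j)+\hat q_j. \tag{C4}
$$

The errors $\hat n_j=\hat x(w_j)+\hat p(\alpha_j)/g+\hat q_j$ contain no THz operator, so the readouts are calibrated. By Eq. (19), $\langle\hat n_j\hat n_l\rangle=W_{jl}+i\Gamma_{jl}/2$. Equation (C2) then gives $\langle[\hat M_j,\hat M_l]\rangle=0$. These commutators are numbers, so the readouts commute.

The mode functions of commuting quadratures have real mutual scalar products. Real Gram–Schmidt orthogonalization thus expresses the $\hat M_j$ through one quadrature of each of a set of orthogonal modes. These can be separated by passive optics and measured by homodyne detection.

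### 3. Beyond the Narrow-Band Limit

We now allow arbitrary lossless near-infrared dispersion and diffraction, equal for both polarizations. We keep the undepleted pulses and the optical rotating-wave approximation. Expand signal field $i$ in mode functions $u_{im}(\mathbf r,t)$, where $u_{i0}$ is the mode of the laser pulse. The free polarization in the crystal is

$$
\hat J_0=2\chi^{(2)}\sqrt N\sum_{i,m}u_{i0}^*u_{im}\hat a_{im}+\text{h.c.} \tag{C5}
$$

The coefficient of $\hat a_{i0}$ is real, so this mode contributes a term $\hbar gL_i\hat x_{i0}$ with $L_i\propto|u_{i0}|^2$. The half-wave signal $\hat x_{i0}$ is therefore still conserved, and $\hat p_{i0}$ still changes by $g\hat E(L_i)$.

The other modes add a susceptibility $\mathcal X=(i/\hbar)\theta(t-t')[\hat J_0(\mathbf r,t),\hat J_0(\mathbf r',t')]$, so that $\hat J=\hat J_0+\mathcal X\hat E$. It vanishes in the model of Sec. III. If $\delta=\|\mathcal X^T\mathcal R^T\|<1$, a geometric series solves Eq. (2):

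$$
\hat E(L_i)=\hat E_{\rm vac}(L_i')+\hat J_0(\mathcal R^TL_i'),\qquad L_i'=(1-\mathcal X^T\mathcal R^T)^{-1}L_i. \tag{C6}
$$

The sampled weight changes by at most $\|L'_i-L_i\|\le\delta\|L_i\|/(1-\delta)$. The source signal becomes $-\frac\hbar2\mathcal R(L_1',L_2)$ and remains independent of the THz state. Thus the change of the sampled field is governed by the commutator of $\hat J_0$, rather than by its noise, which causes the back-action term in Eq. (15). We have not evaluated $\delta$ for a specific experiment.
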